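\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Averages for independent polynomials]{A short proof of the
Frantzikinakis--Kra theorem on independent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frantzikinakis and Kra showed that multiple ergodic averages along
rationally independent polynomials are governed by the periodic part
of the system. Their proof passes through nilsystems, and later proofs
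pass through the Host--Kra seminorms. We give a short, self-contained
proof that uses neither. It needs only van der Corput's inequality,
the spectral theorem and the Hahn--Banach theorem, and it gives a
version of the result that is uniform over all systems.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Background}
Furstenberg's proof of Szemer\'edi's Theorem~\cite{Fu}, and its
polynomial extension by Bergelson and Leibman~\cite{BL}, lead to the
averages
\begin{equation}\label{E:averages}
\frac{1}{N-M}\sum_{n=M}^{N-1}T^{p_1(n)}f_1\cdot\ldots\cdot T^{p_k(n)}f_k\ .
\end{equation}
Here $(X,\cX,\mu,T)$ is an invertible measure preserving system, the
$f_i$ are bounded, and the $p_i$ are \emph{integer polynomials}, that
is, $p_i(\Z)\subset\Z$. Host and Kra~\cite{HK1,HK2} and
Leibman~\cite{Le} proved that these averages converge in $L^2(\mu)$ by
reducing to nilsystems.

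Call the polynomials \emph{rationally independent} if
$c_1p_1+\cdots+c_kp_k$, with $c_i\in\Z$, is constant only when all
$c_i$ vanish. For such families the limit depends only on the
\emph{rational Kronecker factor} $\cK_{rat}=\bigvee_{r\in\N}\cK_r$,
where $\cK_r$ is the $\sigma$-algebra of $T^r$-invariant sets.
Furstenberg and Weiss~\cite{FW} treated the pair $n,n^2$, and
Frantzikinakis and Kra~\cite{FK2} the general case.

\subsection{Ergodic results}
Our aim is a simple proof of the main result of~\cite{FK2}:

\begin{theorem}[Frantzikinakis and Kra]\label{T:main}
Suppose that $(X,\cX,\mu,T)$ is ergodic and invertible, that the
integer polynomials $p_1,\ldots,p_k$ are rationally independent, and
that $f_1,\ldots,f_k\in L^\infty(\mu)$. If each $f_i$ in
\eqref{E:averages} is replaced by $\E(f_i\,|\,\cK_{rat})$, then the
resulting change in the average tends to $0$ in $L^2(\mu)$ as
$N-M\to\infty$.
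\end{theorem}

In Section~\ref{S:char} we prove a stronger statement, which is better
suited to induction:

\begin{theorem}\label{T:uniform}
For all rationally independent integer polynomials $p_1,\ldots,p_k$
and every $\eps>0$ there is $r\in\N$ with the following property. If
$(X,\cX,\mu,T)$ is ergodic and invertible, $|f_1|,\ldots,|f_k|\le1$,
and $\E(f_i\,|\,\cK_r)=0$ for some $i$, then
$$
\limsup_{N-M\to\infty}\Big\|\frac{1}{N-M}\sum_{n=M}^{N-1}
T^{p_1(n)}f_1\cdot\ldots\cdot T^{p_k(n)}f_k\Big\|_{2}\le\eps\ .
$$
\end{theorem}

The applications in~\cite{FK2} also involve nonergodic systems, and in
Section~\ref{SS:nonergodic} we remove the ergodicity assumption from
both theorems.

\subsection{Earlier proofs and the present one}
The argument in~\cite{FK2} rests on the structure theorem
of~\cite{HK1} and, through~\cite{FK1}, on equidistribution in
nilmanifolds. The simplest previous route that we know is due to
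Frantzikinakis~\cite{Fr}, who adapted the degree lowering method of
Peluse~\cite{Pe} and Peluse and Prendiville~\cite{PP}. It starts from
a bound for \eqref{E:averages} by a Host--Kra seminorm and lowers the
order of that seminorm one step at a time. Each step expands the
seminorm of a dual function over cubes, selects an eigenfunction for
each cube, applies the dual--difference interchange, and removes terms
of lower complexity. To pass from totally ergodic systems to
Theorem~\ref{T:main}, the structure theorem is still used
in~\cite{Fr}. Frantzikinakis and Kuca~\cite{FKu} extended the method
to commuting transformations, which we do not consider; see~\cite{Ku}
for a survey.

We dispense with these seminorms and with the operations on cubes. The
last function $f_k$ is replaced by a \emph{linear} multiple average
$u$, and we induct on the number of factors in $u$. A single use of van der
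Corput's inequality removes one factor and differences each of
$f_1,\ldots,f_{k-1}$ once. By the inductive hypothesis and Wiener's
lemma, the average is then controlled by the Fourier coefficients of
each of these functions. So they can all be replaced by
eigenfunctions, and what remains is a Weyl sum. The period $r$ is
carried through the induction, so the rational spectrum needs no
separate treatment.

The contribution of this note is the induction just described
(Proposition~\ref{P:linear}). Its tools have earlier sources, although
we prove what we need. Lemma~\ref{L:PET} is a form of Bergelson's PET
induction~\cite{Be}. Replacing functions by dual functions and then by
eigenfunctions, as in Lemma~\ref{L:dual}, comes from~\cite{Pe,PP,Fr};
the first of these moves is called stashing in~\cite{Ma}. Testing
functions against multiple averages, in place of using seminorms
defined by cubes, is in the spirit of Walsh~\cite{Wa}. Passing control
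from one function to another also occurs in the seminorm smoothing
of~\cite{FKu} and in the work of He and Shao~\cite{HS}, where it is
followed by degree lowering.

\section{Eigenfunctions and linear iterates}

\subsection{Preliminaries}
Until Section~\ref{SS:nonergodic} the system is ergodic and
invertible, and $p_1,\ldots,p_k$ are rationally independent integer
polynomials. None of the constants that we choose depends on the
system. The letters $I,J$ denote finite intervals of integers, and
$\E_{n\in I}$ is the average over $I$. We write $e(x)=e^{2\pi ix}$ and
$$
B=\{f\in L^\infty(\mu)\colon |f|\le1\},\qquad
P_rf=\E(f\,|\,\cK_r),\qquad \Delta_hf=T^hf\cdot\bar f\ .
$$
Let $\cE$ be the set of eigenfunctions of modulus $1$, and put
$\|f\|_\cE=\sup_{\chi\in\cE}|\langle f,\chi\rangle|$. By ergodicity,
every eigenspace is spanned by one element of $\cE$. If
$T\chi=e(\alpha)\chi$, then $P_r\chi=\chi$ when $r\alpha\in\Z$, and
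$P_r\chi=0$ otherwise. The range of $P_r$ has an orthonormal basis of
at most $r$ elements of $\cE$.

The quantity to be estimated is
$$
A(f_1,\ldots,f_k)=\limsup_{|I|\to\infty}
\Big\|\E_{n\in I}\prod_{i=1}^kT^{p_i(n)}f_i\Big\|_1\ .
$$
When all arguments but one are fixed in $B$, this is a seminorm in the
remaining argument, and it is at most the $L^1$ norm of that argument.

We use van der Corput's inequality in the following form: if the
vectors $v_t$, $t\in\Z$, lie in the unit ball of a Hilbert space and
$H\in\N$, then
\begin{equation}\label{E:vdC}
\|\E_{t\in J}v_t\|^2\le\frac1H+\frac2H\sum_{h=1}^H
\big|\E_{t\in J}\langle v_{t+h},v_t\rangle\big|+\frac{6H}{|J|}\ .
\end{equation}
(Replace $v_t$ by $\frac1H\sum_{h=1}^Hv_{t+h}$, apply Cauchy--Schwarz
in $t$, and expand the square.)

\subsection{Eigenfunctions}
The first two lemmas are standard spectral estimates.

\begin{lemma}\label{L:Wiener}
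If $f\in B$, $r\in\N$ and $b\in\Z\setminus\{0\}$, then
$$
\limsup_{H\to\infty}\frac1H\sum_{h=1}^H\|P_r\Delta_{bh}f\|_2
\le\sqrt{|b|r}\,\|f\|_\cE\ .
$$
\end{lemma}

\begin{proof}
Wiener's lemma states that the mean square of the Fourier coefficients
of a complex measure on the circle is the sum of the squared moduli of
its atoms. By the spectral theorem, for $g\in B$ this gives
$$
\lim_{H\to\infty}\frac1H\sum_{h=1}^H|\langle T^{\pm h}f,g\rangle|^2
=\sum_\chi|\langle f,\chi\rangle\langle\chi,g\rangle|^2\le\|f\|_\cE^2\ ,
$$
where one $\chi\in\cE$ is taken for each eigenvalue. Restricting $h$ to
multiples of $b$ costs at most a factor $|b|$. Now
$\|P_r\Delta_hf\|_2^2=\sum_\psi|\langle T^hf,f\psi\rangle|^2$, with at
most $r$ functions $\psi\in\cE$ in the sum, and Cauchy--Schwarz
finishes the proof.
\end{proof}

\begin{lemma}\label{L:Weyl}
For every $\eps>0$ there is $r\in\N$ such that
$A(\chi_1,\ldots,\chi_{k-1},f)\le\eps$ whenever
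$\chi_1,\ldots,\chi_{k-1}\in\cE$, $f\in B$, and $P_r$ annihilates one
of these $k$ functions.
\end{lemma}

\begin{proof}
We first recall Weyl's argument. Let $\theta(n)=\sum_{j=0}^da_jn^j$ be
a real polynomial with
$\limsup_{|I|\to\infty}|\E_{n\in I}e(\theta(n))|>\eps$. We claim that
$a_1,\ldots,a_d\in\frac1m\Z$ for some $m=m(d,\eps)$. This is vacuous
for $d=0$. For $d\ge1$, by \eqref{E:vdC} the polynomial
$\theta(n+h)-\theta(n)$ satisfies the same hypothesis, with $\eps^2/4$
in place of $\eps$, for some $1\le h\le\lceil2/\eps^2\rceil$. Its
coefficient of $n^{j-1}$ is $jha_j$ plus an integer combination of
$a_{j+1},\ldots,a_d$. By induction on $d$, we find $m=m(d,\eps)$ with
$a_2,\ldots,a_d\in\frac1m\Z$. Then
$e(\theta(n+m))=e(ma_1)e(\theta(n))$. The averages over $I$ and $I+m$
differ by $O(m/|I|)$, so $e(ma_1)=1$, as claimed.

Take $\theta=\alpha_1p_1+\cdots+\alpha_kp_k$. By independence, the
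$\alpha_i$ are fixed rational combinations of the nonconstant
coefficients of $\theta$. Hence there is $r$ such that
\begin{equation}\label{E:Weyl}
\limsup_{|I|\to\infty}|\E_{n\in I}e(\theta(n))|\le\eps
\quad\text{unless}\quad r\alpha_1,\ldots,r\alpha_k\in\Z\ .
\end{equation}
If $T\chi_i=e(\alpha_i)\chi_i$ for $i<k$ and $\sigma$ is the spectral
measure of $f$, then
$$
\Big\|\E_{n\in I}\prod_{i<k}T^{p_i(n)}\chi_i\cdot T^{p_k(n)}f\Big\|_2^2
=\int|\E_{n\in I}e(\theta(n))|^2\,d\sigma(\alpha_k)\ .
$$
By hypothesis, either $r\alpha_i\notin\Z$ for some $i<k$, or
$r\alpha_k\notin\Z$ for $\sigma$-almost every $\alpha_k$. The result
follows from \eqref{E:Weyl} and Fatou's lemma, applied along any
sequence of intervals with $|I|\to\infty$.
\end{proof}

The next lemma allows us to exchange a function for an eigenfunction.

\begin{lemma}\label{L:dual}
Let $\nu$ be a seminorm on $L^\infty(\mu)$ with $\nu\le\|\cdot\|_1$,
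and let $f\in B$.
\begin{enumerate}
\item[(i)] There is $F\in B$ such that $\langle f,F\rangle=\nu(f)$ and
$|\langle g,F\rangle|\le\nu(g)$ for all $g\in L^\infty(\mu)$. In
particular, $\nu(f)^2\le\|F\|_2^2\le\nu(F)$.
\item[(ii)] Let $\eps,\delta>0$. Suppose that $\nu(f)>\eps$, and that
$\nu(g)\le\eps^2/2$ for every $g\in B$ with $\|g\|_\cE\le\delta$. Then
$\nu(\chi)>\delta$ for some $\chi\in\cE$. If $P_rf=0$ for a given $r$,
then $\chi$ can be chosen with $P_r\chi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, there is a linear functional dominated by
$\nu$ that takes the value $\nu(f)$ at $f$. It is dominated by
$\|\cdot\|_1$, so it is represented by some $F\in B$. This is (i).

For (ii), let $\Pi$ be the identity or, for the last assertion,
$\mathrm{Id}-P_r$. Then $\Pi$ is an orthogonal projection with
$\Pi f=f$, and the function $G=\frac12\Pi F$ belongs to $B$. We have
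$$
\nu(G)\ge\langle G,F\rangle=\tfrac12\|\Pi F\|_2^2
\ge\tfrac12|\langle f,\Pi F\rangle|^2=\tfrac12\nu(f)^2>\eps^2/2\ .
$$
So $|\langle\chi,G\rangle|>\delta$ for some $\chi\in\cE$. Since
$\Pi\chi$ is $\chi$ or $0$, it must be $\chi$. Therefore
$\nu(\chi)\ge|\langle\chi,F\rangle|=2|\langle\chi,G\rangle|>\delta$.
\end{proof}

\subsection{Linear iterates}
For a finite set $Q$ of nonconstant integer polynomials, let
$$
\cD_J(Q)=\Big\{\E_{t\in J}\prod_{q\in Q}T^{q(t)}\phi_q\colon
\phi_q\in B\Big\}\ ,
$$
so that $\cD_J(\emptyset)=\{1\}$, and define
$$
\|F\|_Q=\limsup_{|J|\to\infty}\ \sup_{u\in\cD_J(Q)}
\Big|\int Fu\,d\mu\Big|\ .
$$
The set $\cD_J(Q)$ is contained in $B$, is closed under conjugation,
and increases with $Q$. Constant terms can be absorbed into the
functions $\phi_q$, and factors with the same polynomial can be
merged. We therefore identify polynomials that differ by a constant. A
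finite set $L\subset\Z\setminus\{0\}$ stands for the family
$\{at\colon a\in L\}$.

\begin{lemma}\label{L:PET}
For every $Q$ and $\eps>0$ there are a finite set
$L\subset\Z\setminus\{0\}$ and $\delta>0$ such that, for $F\in B$,
$$
\|F\|_L\le\delta\quad\text{implies}\quad\|F\|_Q\le\eps\ .
$$
\end{lemma}

\begin{proof}
There is nothing to prove if all members of $Q$ are linear. Otherwise
take $q\in Q$ of maximal degree $d\ge2$ and put
$$
R=\{p-q\colon p\in Q\cup\{0\},\ p\ne q\}\ .
$$
Let $w_j$ be the number of distinct leading coefficients among the
members of $R$ of degree $j$. We induct on the \emph{type}
$(d,w_d,\ldots,w_1)$ of the pair $(Q,q)$, ordered lexicographically.

For $h\in\N$ define
$$
R_h=R\cup\{\rho(\cdot+h)\colon\rho\in R\},\qquad
Q_h=(q+R_h)\setminus\{0\}\ .
$$
Call $h$ \emph{bad} if $q(t)+\rho(t+h)$ is constant for some
$\rho\in R$. Distinct translates of $q$ do not differ by a constant,
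so each $\rho$ accounts for at most one $h$. Thus at most $|Q|$ values
are bad.

Let $u=\E_{t\in J}\prod_{p\in Q}T^{p(t)}\phi_p$. Set $\phi_0=F$ and
$v_t=\prod_{\rho\in R}T^{\rho(t)}\phi_{q+\rho}$. Then
$|\int Fu\,d\mu|=|\int\phi_q\,\E_{t\in J}v_t\,d\mu|
\le\|\E_{t\in J}v_t\|_2$, and
$$
\langle v_{t+h},v_t\rangle=\int\bar F
\prod_{p\in Q\setminus\{q\}}T^{p(t)}\bar\phi_p
\prod_{\rho\in R}T^{q(t)+\rho(t+h)}\phi_{q+\rho}\,d\mu\ .
$$
If $h$ is not bad, the average of this over $t\in J$ equals
$\int\bar Fu'\,d\mu$ for some $u'\in\cD_J(Q_h)$. By \eqref{E:vdC},
\begin{equation}\label{E:PET}
\|F\|_Q^2\le\frac{1+2|Q|}{H}
+\frac2H\sum_{h\le H,\ h\text{ not bad}}\|F\|_{Q_h}\ .
\end{equation}

We check that $Q_h$, with a suitable choice of $q'\in Q_h$, has smaller
type. This is clear if its maximal degree is less than $d$. If not,
choose $q'\in Q_h$ of degree $d$ for which $s=\deg(q'-q)$ is least.
Members of $Q_h\cup\{0\}$ of degree less than $d$ differ from $q$ in
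degree $d$, so $s$ is the least degree occurring in $R_h$, and $s\ge1$.
The sets $R_h$ and $R$ have the same leading terms. The set attached
to $(Q_h,q')$ is obtained by subtracting $q'-q$ from each member of
$R_h$ and discarding $0$. This preserves $w_j$ for $j>s$ and lowers
$w_s$ by one, as required.

Now fix $H\ge2(1+2|Q|)/\eps^2$ and apply the inductive hypothesis,
with $\eps^2/4$, to each $Q_h$ in \eqref{E:PET}. The union of the
resulting sets $L$ and the least of the resulting numbers $\delta$
have the stated property.
\end{proof}

\section{Characteristic factors}\label{S:char}

\subsection{Averages with a linear multiple average in the last place}
Let $k\ge2$. For $\bff=(f_1,\ldots,f_{k-1})$ and a finite set
$L\subset\Z\setminus\{0\}$, define
$$
A_L(\bff)=\limsup_{|J|\to\infty}\ \sup_{u\in\cD_J(L)}A(\bff,u)\ .
$$
Like $A$, this is a seminorm bounded by the $L^1$ norm in each
argument, when the other arguments are fixed in $B$. We say that $A$
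or $A_L$ is \emph{rationally controlled} if for every $\eps>0$ there
is $r\in\N$, independent of the system, such that its value is at most
$\eps$ whenever all its arguments lie in $B$ and $P_r$ annihilates one
of them.

\begin{proposition}\label{P:linear}
If $A_\emptyset$ is rationally controlled, then so is $A_L$ for every
finite $L\subset\Z\setminus\{0\}$.
\end{proposition}

\begin{proof}
We induct on $|L|$. Fix $b\in L$ and assume that $A_{L'}$ is
rationally controlled, where $L'=L\setminus\{b\}$.

\smallskip
\emph{Step 1: removing a factor.} For $\bff\in B^{k-1}$ and $H\in\N$
we show that
\begin{equation}\label{E:key}
A_L(\bff)^2\le\frac1H+\frac2H\sum_{h=1}^H
A_{L'}(\Delta_{-bh}f_1,\ldots,\Delta_{-bh}f_{k-1})\ .
\end{equation}
Let $u=\E_{t\in J}\prod_{a\in L}T^{at}\phi_a\in\cD_J(L)$. Given an
interval $I$ and $f_0\in B$, put $g_n=f_0\prod_{i=1}^{k-1}T^{p_i(n)}f_i$.
Give $I$ the uniform probability measure and define
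$v_t\in L^2(I\times X)$ by
$$
v_t(n,\cdot)=T^{-bt}\Big(g_n\cdot T^{p_k(n)}
\prod_{a\in L'}T^{at}\phi_a\Big)\ .
$$
Since $T$ preserves $\mu$,
$$
\Big|\E_{n\in I}\int g_n\cdot T^{p_k(n)}u\,d\mu\Big|
=\Big|\E_{n\in I}\int T^{p_k(n)}\phi_b\cdot\E_{t\in J}v_t(n,\cdot)\,d\mu\Big|
\le\|\E_{t\in J}v_t\|\ ,
$$
and
$$
\E_{t\in J}\langle v_{t+h},v_t\rangle
=\E_{n\in I}\int\Delta_{-bh}f_0\cdot
\prod_{i=1}^{k-1}T^{p_i(n)}\Delta_{-bh}f_i\cdot T^{p_k(n)}u_h\,d\mu\ ,
$$
where
$$
u_h=\E_{t\in J}\prod_{a\in L'}T^{at}\Delta_{(a-b)h}\phi_a\in\cD_J(L')\ .
$$
Note that $u_h$ depends on neither $I$ nor $f_0$. Apply \eqref{E:vdC},
take the supremum over $f_0\in B$, and let $|I|\to\infty$. This gives
$$
A(\bff,u)^2\le\frac1H+\frac2H\sum_{h=1}^H
A(\Delta_{-bh}f_1,\ldots,\Delta_{-bh}f_{k-1},u_h)+\frac{6H}{|J|}\ .
$$
Taking the supremum over $u$ and letting $|J|\to\infty$, we obtain
\eqref{E:key}.

\smallskip
\emph{Step 2: control by Fourier coefficients.} Let $\eta>0$, and let
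$m$ be the period that the inductive hypothesis provides for
$\eta^2/8$. If $g\in B$, then $\frac12(g-P_mg)$ lies in $B$ and is
annihilated by $P_m$. Splitting the $i$th argument in this way, we see
that the $h$th term of the sum in \eqref{E:key} is at most
$\eta^2/4+\|P_m\Delta_{-bh}f_i\|_2$. Letting $H\to\infty$ and using
Lemma~\ref{L:Wiener}, we get
$$
A_L(\bff)^2\le\eta^2/2+2\sqrt{|b|m}\,\|f_i\|_\cE\qquad(1\le i<k)\ .
$$
Thus there is $\delta(\eta)>0$ such that, for $\bff\in B^{k-1}$,
\begin{equation}\label{E:Fourier}
A_L(\bff)\le\eta\quad\text{whenever}\quad
\|f_i\|_\cE\le\delta(\eta)\ \text{for some }i\ .
\end{equation}

\smallskip
\emph{Step 3: passing to eigenfunctions.} Given $\eps>0$, define
$\eps_0=\eps$ and $\eps_j=\delta(\eps_{j-1}^2/2)$ for $1\le j<k$. Let
$r$ be given by Lemma~\ref{L:Weyl} for $\eps_{k-1}$. Suppose that
$\bff\in B^{k-1}$, that $P_rf_i=0$ for some $i$, and that
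$A_L(\bff)>\eps$. By \eqref{E:Fourier}, we can apply
Lemma~\ref{L:dual}(ii) to each of the $k-1$ arguments in turn. After
$j$ applications we have
$$
A_L(\chi_1,\ldots,\chi_j,f_{j+1},\ldots,f_{k-1})>\eps_j
$$
with $\chi_1,\ldots,\chi_j\in\cE$, and at the $i$th application we
arrange that $P_r\chi_i=0$. In the end
$$
\eps_{k-1}<A_L(\chi_1,\ldots,\chi_{k-1})
\le\sup_{u\in B}A(\chi_1,\ldots,\chi_{k-1},u)\ ,
$$
which contradicts the choice of $r$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{T:uniform}]
Since $\|g\|_2^2\le\|g\|_1$ for $g\in B$, it suffices to show that $A$
is rationally controlled. We induct on $k$, the case $k=1$ being
Lemma~\ref{L:Weyl}.

Let $k\ge2$ and $\eps>0$. Apply Lemma~\ref{L:PET}, with $\eps^2$, to
$$
Q=\{-p_k,\ p_1-p_k,\ \ldots,\ p_{k-1}-p_k\}\ ,
$$
obtaining $L$ and $\delta$. The quantity $A_\emptyset(\bff)=A(\bff,1)$
is the one attached to $p_1,\ldots,p_{k-1}$, so it is rationally
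controlled by induction. By Proposition~\ref{P:linear}, there is $r$
such that $A_L(\bff)\le\delta$ whenever $\bff\in B^{k-1}$ and
$P_rf_i=0$ for some $i<k$.

Fix such an $\bff$, and let $f_k\in B$. Take $F$ from
Lemma~\ref{L:dual}(i) for the seminorm $\nu=A(\bff,\cdot)$ and the
function $f_k$. Since $|\langle u,F\rangle|\le A(\bff,u)$ for every
$u$, we have $\|F\|_L\le A_L(\bff)\le\delta$, and hence
$\|F\|_Q\le\eps^2$. For every $f_0\in B$,
\begin{multline*}
\int f_0\cdot\E_{n\in I}\prod_{i=1}^{k-1}T^{p_i(n)}f_i\cdot T^{p_k(n)}F\,d\mu\\
=\int F\cdot\E_{n\in I}\,T^{-p_k(n)}f_0\prod_{i=1}^{k-1}T^{p_i(n)-p_k(n)}f_i\,d\mu\ ,
\end{multline*}
and so $A(\bff,F)\le\|F\|_Q$. Altogether,
$$
A(\bff,f_k)^2\le A(\bff,F)\le\|F\|_Q\le\eps^2\ .
$$
This handles the indices $i<k$. Interchanging $p_1$ and $p_k$ gives a
period $r'$ that handles $i=k$. As $P_{rr'}f=0$ implies
$P_rf=P_{r'}f=0$, the period $rr'$ handles every index.
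\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By telescoping, the change in the average is a sum of $k$ averages of
the form \eqref{E:averages}, each containing a function
$f_i-\E(f_i\,|\,\cK_{rat})$. Such a function is annihilated by every
$P_r$. After rescaling, Theorem~\ref{T:uniform} applies to each of
these averages for every $\eps>0$, so they all tend to $0$ in
$L^2(\mu)$.
\end{proof}

\subsection{Nonergodic systems}\label{SS:nonergodic}
Both theorems hold for every invertible system on a Lebesgue space,
with the same $r$. Indeed, let $\mu=\int\mu_y\,d\lambda(y)$ be the
ergodic decomposition, and suppose that $P_rf_i=0$. By the mean
ergodic theorem for $T^r$ and dominated convergence,
$$
\int\|\E_{\mu_y}(f_i\,|\,\cK_r)\|_{L^2(\mu_y)}^2\,d\lambda(y)
=\lim_{N\to\infty}\Big\|\frac1N\sum_{n=1}^NT^{rn}f_i\Big\|_{L^2(\mu)}^2=0\ .
$$
So Theorem~\ref{T:uniform} applies to almost every $\mu_y$. Fatou's
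lemma, along any sequence of intervals with $|I|\to\infty$, gives the
same bound for $\mu$. Theorem~\ref{T:main} follows as before.

We close by tracing the argument in the case of Furstenberg and Weiss.

\begin{example}
Take $p_1(n)=n$ and $p_2(n)=n^2$, so that $Q=\{-t^2,\,t-t^2\}$. The
choice $q=-t^2$ has type $(2,1,1)$ and gives $Q_h=\{2ht,\,t-t^2\}$.
The choice $q'=t-t^2$ then has type $(2,1,0)$ and gives the linear
family $\{2ht,\,2h't,\,2(h+h')t\}$. Hence, to show that $A(f_1,f_2)$
is small when $P_rf_1=0$, we may replace $f_2$ by an average
$\E_{t\in J}\prod_{a\in L}T^{at}\phi_a$, where $L$ collects these
slopes for boundedly many $h,h'$. Proposition~\ref{P:linear} adds the
slopes one at a time, starting from $A_\emptyset(f_1)=|\int f_1\,d\mu|$.
At each stage $f_1$ is differenced once and is then exchanged for an
eigenfunction, whose eigenvalue $e(\alpha)$ is constrained by the Weyl
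sums $\E_{n\in I}e(\alpha n+\beta n^2)$.
\end{example}

\end{document}
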